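# A short proof of the Fujita–Hernandez theorem on monoidal Jantzen filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujita and Hernandez proved that monoidal Jantzen filtrations recover the quantum Grothendieck ring of a simply-laced quantum loop algebra. They also proved an analogue for symmetric quiver Hecke algebras. We give a shorter proof of both theorems. Hard Lefschetz puts the standard and costandard lattices in a normal form, and the filtration of any graded lattice between them is then its degree filtration. It remains to find the graded character of a mixed product. For quantum loop algebras this is a Białynicki-Birula count, and for quiver Hecke algebras it is known by definition.

## 1. Statements

Throughout, $\Bbbk$ is a field of characteristic zero, $\mathbb O=\Bbbk[[z]]$, $\deg z=2$, and $\dim_tV=\sum_nt^n\dim V^n$. We follow the conventions of [FH].

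### 1.1. The filtration

In both settings there are simple modules $L_j$, for $j\in J\subset\mathbb Z$, with deformations $\tilde L_j$ over $\mathbb O$. For a sequence $\epsilon=(\epsilon_1,\dots,\epsilon_d)$ in $J$, the *mixed product* $M(\epsilon)$ is the monoidal product of $L_{\epsilon_1},\dots,L_{\epsilon_d}$. Its deformation is $\tilde M(\epsilon)$. Write $\epsilon_s$ for the decreasing (standard) rearrangement of $\epsilon$, and $\epsilon_c$ for the increasing (costandard) one.

For $j>k$, the renormalized $R$-matrix $\tilde M(j,k)\to\tilde M(k,j)$ is the intertwiner, unique up to a unit, that is nonzero modulo $z$. It becomes bijective when $z$ is inverted. Composites of these maps give inclusions
$$\Delta=\tilde M(\epsilon_s)\ \subset\ M=\tilde M(\epsilon)\ \subset\ \nabla=\tilde M(\epsilon_c).$$
The *monoidal Jantzen filtration* of $M(\epsilon)=M/zM$ is
$$F_n=\text{image of }\ M\cap\sum_{k\in\mathbb Z}\bigl(z^k\Delta\cap z^{n-k}\nabla\bigr).\tag{1}$$
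Put $[M(\epsilon)]_t=\sum_nt^n[F_n/F_{n+1}]$.

### 1.2. Quantum loop algebras

Let $\mathfrak g$ be simple and simply laced, with nodes $I=\{1,\dots,r\}$, and let $\Bbbk=\overline{\mathbb Q(q)}$. Fix a 2-colouring of the Dynkin diagram. Let $\hat I$ be the set of $(i,p)\in I\times\mathbb Z$ such that the parity of $p$ is the colour of $i$. The category $\mathscr C_{\mathbb Z}$ of finite-dimensional $U_q(L\mathfrak g)$-modules has simple objects $L(m)$, indexed by monomials $m$ in the variables $Y_{i,p}$, $(i,p)\in\hat I$.

Identify $(i,p)$ with the integer $j=i+rp$. Let $L_j=L(Y_j)$, and let $\tilde L_j$ be its spectral twist by $\exp(jz)$.

Let $\sum_a\tilde c_{ij}(a)x^a$ be the expansion at $x=0$ of the $(i,j)$-entry of the inverse quantum Cartan matrix. Thus $\tilde c_{ij}(a)=0$ for $a\le0$, and
$$\tilde c_{ij}(a-1)+\tilde c_{ij}(a+1)-\sum_{k\sim i}\tilde c_{kj}(a)=\delta_{ij}\delta_{a0}.\tag{2}$$
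Define a skew form on $\mathbb Z^{\oplus\hat I}$ by
$$\mathcal N(i,p;j,s)=\tilde c_{ij}(p-s-1)-\tilde c_{ij}(p-s+1)-\tilde c_{ij}(s-p-1)+\tilde c_{ij}(s-p+1).$$
The quantum torus has a $\mathbb Z[t^{\pm1/2}]$-basis of bar-invariant monomials $Y^u$, with product $Y^uY^{u'}=t^{-\mathcal N(u,u')/2}Y^{u+u'}$. The quantum Grothendieck ring $K_t(\mathscr C_{\mathbb Z})$ is the subalgebra whose basis is the $(q,t)$-characters $L_t(m)$ of [N3, H]. Put
$$E_t(\epsilon)=t^{\sum_{k<l}\mathcal N(\epsilon_k,\epsilon_l)/2}\,L_t(Y_{\epsilon_1})\cdots L_t(Y_{\epsilon_d}).$$
The elements $E_t(\epsilon_s)$ form the standard basis. Let $\phi$ be the linear isomorphism $[L(m)]\mapsto L_t(m)$.

**Theorem A** ([FH, Theorem 1.4]). *For every sequence $\epsilon$, we have $\phi([M(\epsilon)]_t)=E_t(\epsilon)$.*

Fujita and Hernandez multiply standard classes by the rule
$$[M(\epsilon)]_t*[M(\epsilon')]_t=t^{-\mathcal N(\epsilon,\epsilon')/2}[M(\epsilon\epsilon')]_t,$$
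where $\mathcal N(\epsilon,\epsilon')=\sum_{k,l}\mathcal N(\epsilon_k,\epsilon'_l)$, and similarly for several factors. The $E_t(\epsilon)$ obey the same rule. So Theorem A shows that $*$ is associative, in the strong sense of [FH]. It also shows that $\phi$ is an isomorphism of algebras with anti-involution that matches the standard bases.

### 1.3. Quiver Hecke algebras

Now let $\mathfrak g$ be a symmetric Kac–Moody algebra, with quiver Hecke algebras $H_\beta$. A reduced word of length $\ell$ for a Weyl group element $w$ determines roots $\beta_j$, dual root vectors $E_j^*$ and cuspidal modules $L_j$, for $1\le j\le\ell$. On $\tilde L_j=L_j\otimes\mathbb O$, each polynomial generator $x_a$ acts as $x_a+jz$. Put
$$E^*(\epsilon)=t^{c(\epsilon)}E^*_{\epsilon_1}\cdots E^*_{\epsilon_d},\qquad c(\epsilon)=\#\{k<l:\epsilon_k=\epsilon_l\}+\sum_{k<l,\ \epsilon_k<\epsilon_l}(\beta_{\epsilon_k},\beta_{\epsilon_l}).$$
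Let $\psi$ send each simple module to its dual canonical basis element.

**Theorem B** ([FH, Theorem 1.6]). *If the reduced word is adapted to a quiver of type $\mathfrak g$, then $\psi([M(\epsilon)]_t)=E^*(\epsilon)$ for every $\epsilon$.*

The form stated in [FH] is obtained by rescaling weight $\beta$ by $t^{-(\beta,\beta)/4}$. As in §1.2, the theorem identifies the twisted Jantzen product with the multiplication of the quantum unipotent coordinate ring $A_t[N(w)]$.

### 1.4. Earlier work and what is new

Nakajima [N1, N3] proved the analogue of the Kazhdan–Lusztig conjecture, and Varagnolo and Vasserot [VV1] constructed $K_t$ with perverse sheaves. Grojnowski [Gr] had the idea of computing Jantzen filtrations of standard modules by hard Lefschetz on a cone, using the "fundamental example" of Bernstein and Lunts [BL].

To my knowledge, [FH] contains the only previous proofs of Theorems A and B. Ciubotaru [Ci] has since treated standard modules of graded affine Hecke algebras, reading hard Lefschetz in terms of elementary divisors, as we also do. Droschl [Dr] has treated $p$-adic $GL_n$ by hyperbolic localization.

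Fujita and Hernandez compute each multiplicity in each mixed product as a hyperbolic localization of an IC sheaf. They then match it with a sheaf-theoretic structure constant. The new point here is that neither step is needed.

- **Theorem A.** We do not use Braden's theorem, the Keller–Scherotzke–Fujita description of affine graded quiver varieties, or the geometric multiplication of [VV1]. We also need neither the Ext-algebra action on mixed products nor the purity argument with mixed Hodge modules. One fixed-point count on a smooth variety suffices.
- **Theorem B.** Only the standard module is realized geometrically. Mixed products, $R$-matrices and structure constants are handled algebraically.

We keep hard Lefschetz and the foundational theorems of Nakajima, Lusztig and Varagnolo–Vasserot, on which [FH] also rests. They are stated below, and none of them concerns Jantzen filtrations. No result proved in [FH] is assumed. As a by-product, for an arbitrary reduced word, the conjecture of [FH] reduces to standard modules (Proposition C).

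## 2. Two lemmas

Call an inclusion $\Delta\subset\nabla$ of graded free $\Bbbk[z]$-modules of finite rank a *Lefschetz pair* if $\nabla$ has a basis $(e_s)$, with $\deg e_s=-a_s\le0$, such that $(z^{a_s}e_s)$ is a basis of $\Delta$.

Formula (1) makes sense over $\Bbbk[z]$. By flatness, extending scalars to $\mathbb O$ does not change the filtration.

**Lemma 1.** *Let $\Delta\subset M\subset\nabla$ be a finite direct sum of triples $(\Delta_b\subset M_b\subset\nabla_b)\otimes U_b$, where the $U_b$ are vector spaces. Suppose that each $\Delta_b\subset\nabla_b$ is a Lefschetz pair and each $M_b$ is a graded submodule. Then*
$$F_n=\bigoplus_b\,(M_b/zM_b)^{\ge n}\otimes U_b .$$

*Proof.* Formula (1) commutes with direct sums, so it suffices to treat one Lefschetz pair. We have
$$z^k\Delta\cap z^{n-k}\nabla=\bigoplus_sz^{\max(k+a_s,\ n-k)}\,\Bbbk[z]e_s.$$
The minimum of the exponent over $k$ is $\lceil(n+a_s)/2\rceil$. So the sum in (1) is spanned by the $z^ie_s$ with $2i-a_s\ge n$. This span is the part of $\nabla[z^{-1}]$ of degree at least $n$. Now intersect with $M$ and reduce modulo $z$. ∎

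The next lemma is a form of the example of Bernstein and Lunts. IC complexes are normalized to be perverse.

**Lemma 2.** *Let $\mathbb C^\times$ act on a vector space with positive weights, and let $\Gamma$ be an irreducible closed stable subvariety. Then the natural map*
$$\Delta=H^\bullet_{\mathbb C^\times,\{0\}}(\Gamma,\mathrm{IC})\longrightarrow\nabla=H^\bullet_{\mathbb C^\times}(\Gamma,\mathrm{IC})$$
*is injective and defines a Lefschetz pair. All $a_s$ are positive unless $\Gamma=\{0\}$.*

*Proof.* The case $\Gamma=\{0\}$ is clear, so assume $\Gamma\ne\{0\}$. Put $N=H^\bullet_{\mathbb C^\times}(\Gamma\setminus0,\mathrm{IC})$. The quotient $\mathbb P=(\Gamma\setminus0)/\mathbb C^\times$ is projective. We have $N^n=H^{n+1}(\mathbb P,\mathrm{IC})$, and $z$ acts as a nonzero multiple of an ample class [BL, 9.1 and 14.5].

By hard Lefschetz [BBD, 6.2.10], $z^i:N^{-1-i}\to N^{-1+i}$ is bijective for $i\ge0$. Hence $N$ is a direct sum of modules $\Bbbk[z]/(z^{a_s})$, with generators in degrees $-a_s\le-1$.

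The costalk of IC at $0$ lies in positive degrees, and therefore so does $\Delta$. The long exact sequence
$$\Delta^n\to\nabla^n\to N^n\to\Delta^{n+1}$$
gives $\nabla^n\cong N^n$ for $n\le-1$. In particular, $z$ is injective on $\nabla^n$ for $n\le-2$.

By contraction, $H^\bullet(\Gamma,\mathrm{IC})$ is the stalk at $0$, which lies in negative degrees. The Gysin sequence
$$H^{n+1}(\Gamma,\mathrm{IC})\to\nabla^n\xrightarrow{\,z\,}\nabla^{n+2}\to H^{n+2}(\Gamma,\mathrm{IC})$$
shows that $z$ is also injective on $\nabla^n$ for $n\ge-1$. It further shows that $\nabla$ is generated in negative degrees.

Thus $\nabla$ is free and $\nabla/z\nabla\cong N/zN$. The generators of $N$ lift to a homogeneous basis $(e_s)$ of $\nabla$. The map $\nabla\to N$ is onto, and its kernel has basis $(z^{a_s}e_s)$. The long exact sequence identifies $\Delta$ with this kernel. ∎

## 3. Proof of Theorem A

### 3.1. Nakajima's varieties

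Write $\epsilon_k=(i_k,p_k)$. Let $W=W_1\oplus\dots\oplus W_d$, where $W_k$ is a line of degree $(i_k,p_k)$. Let $w^k$ be the dimension vector of $W_k$, and put $w=\sum_kw^k$. For a dimension vector $v$ on $(I\times\mathbb Z)\setminus\hat I$, put
$$(Cv)_{i,p}=v_{i,p-1}+v_{i,p+1}-\sum_{j\sim i}v_{j,p}.$$

The smooth graded quiver variety $X(v,w)$ parametrizes stable collections of maps
$$V_{i,p}\to V_{j,p-1}\ \ (i\sim j),\qquad W_{i,p}\to V_{i,p-1},\qquad V_{i,p}\to W_{i,p-1}$$
that satisfy the moment map equation. Only finitely many of these varieties are nonempty. Their disjoint union has a proper map $\pi$ to the affine graded quiver variety $X_0$.

Invariant functions are generated by paths from $W$ to $W$ and by traces of cycles [L3]. Every arrow lowers $p$, so there are no cycles. Hence $X_0$ is a closed subvariety of a vector space whose coordinates are paths $W_k\to W_l$ with $p_k>p_l$. For such a path, $\epsilon_k>\epsilon_l$.

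Let the cocharacters $\rho$ and $\tau$ act on $W_k$ with weights $-\epsilon_k$ and $-k$, respectively. A path $W_k\to W_l$ has $\rho$-weight $\epsilon_k-\epsilon_l>0$ and $\tau$-weight $k-l$. The closed set
$$Z_\epsilon=\{x\in X_0:\lim_{s\to0}\tau(s)x=0\}$$
is cut out by the paths with $k<l$. Reordering the lines $W_k$ therefore gives $Z_{\epsilon_s}=\{0\}$ and $Z_{\epsilon_c}=X_0$.

For a closed $\rho$-stable set $Z\subset X_0$, define a graded $\Bbbk[z]$-module $\mathsf H(Z)=\bigoplus_v\mathsf H(Z)_v$ by
$$\mathsf H(Z)_v^n=H^{\rho,\mathrm{BM}}_{\dim X(v,w)-n}\bigl(\pi^{-1}Z\cap X(v,w)\bigr)=H^n_{\rho,Z}\bigl(X_0,\ \pi_*\Bbbk_{X(v,w)}[\dim X(v,w)]\bigr).$$
The sign of $z$ is chosen so that $c_1(W_k)=\epsilon_kz$. We use three results of Nakajima, written in our conventions.

**(Q1) Tensor products.** Convolution makes $\mathsf H(Z)\otimes_{\Bbbk[z]}\mathbb O$ a $U_q(L\mathfrak g)$-module, compatibly with push-forward along inclusions. For $Z=Z_\epsilon$, this module is $\tilde M(\epsilon)$. Modulo $z$, its $v$-summand is the $\ell$-weight space of $Y^{w-Cv}$.

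This is [N2, Theorem 6.12], transferred to homology by localization and the Chern character as in [N1, §§13–14].

**(Q2) Simple modules.** There are equivariant decompositions
$$\pi_*\Bbbk_{X(v,w)}[\dim X(v,w)]\cong\bigoplus_m\mathrm{IC}(\Gamma_m)\otimes U_m(v).$$
Here $m$ runs over finitely many dominant monomials, and $\Gamma_m\subset X_0$ is irreducible, closed and $\rho$-stable. The graded vector spaces $U_m(v)$ satisfy
$$\sum_v\dim_tU_m(v)\,Y^{w-Cv}=L_t(m),\qquad L_t(m)|_{t=1}=\chi_q(L(m)).$$
See [N1, Theorem 14.3.2], [N3, §8] and [N4, §3].

**(Q3) Fixed points.** The $\tau$-fixed locus of $X(v,w)$ is the disjoint union of the products $\prod_kX(v^k,w^k)$ with $\sum_kv^k=v$. Each factor is projective and has no odd homology. Along such a product, the tangent bundle splits into blocks, formed by maps from the $k$-th summand to the $l$-th. The $(k,l)$-block has $\tau$-weight $k-l$ and rank
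$$D_{kl}=\langle v^k,u^l\rangle+\langle w^k,v^l\rangle=\langle u^k,v^l\rangle+\langle v^k,w^l\rangle,\tag{3}$$
where $u^k=w^k-Cv^k$ and $\langle a,b\rangle=\sum_{i,p}a_{i,p+1}b_{i,p}$. See [N1, §7] and [N3, (2.1) and §§4, 6].

### 3.2. The proof

**Step 1: the $R$-matrices are push-forwards.** The module $M(\epsilon_s)$ is generated by its highest weight vector [Ch, Ka]. By Nakayama's lemma, so is $\tilde M(\epsilon_s)$.

Apply this to two factors $j>k$. The $R$-matrix that fixes the highest weight vector maps $\tilde M(j,k)$ into $\tilde M(k,j)$, so it is the renormalized one. Thus the composites
$$\tilde M(\epsilon_s)\xrightarrow{R}\tilde M(\epsilon)\xrightarrow{R'}\tilde M(\epsilon_c)$$
are bijective on highest weight lines.

The same holds for the push-forwards $\iota,\iota'$ along $\{0\}\subset Z_\epsilon\subset X_0$, because $X(0,w)$ is a single point over $0$. By cyclicity, $R=\iota$ and $R'R=\iota'\iota$ up to units. Since $R$ is bijective after inverting $z$, also $R'=\iota'$ up to a unit. We may therefore compute (1) from
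$$\Delta=\mathsf H(\{0\})\ \subset\ M=\mathsf H(Z_\epsilon)\ \subset\ \nabla=\mathsf H(X_0).$$

**Step 2: the filtration is read off from the graded character.** By (Q2), this triple is the direct sum over $m$ and $v$ of the triples
$$\Bigl(H^\bullet_{\rho,\{0\}}(\mathrm{IC}(\Gamma_m))\subset M_m\subset H^\bullet_\rho(\mathrm{IC}(\Gamma_m))\Bigr)\otimes U_m(v),$$
where $M_m=H^\bullet_{\rho,Z_\epsilon}(\mathrm{IC}(\Gamma_m))$. Put $P_m(t)=\dim_tM_m/zM_m$. Lemmas 1 and 2 give
$$\sum_nt^n\chi_q(F_n/F_{n+1})=\sum_mP_m(t)\,\chi_q(L(m)).$$
The $q$-characters of simple modules are linearly independent, so $[M(\epsilon)]_t=\sum_mP_m(t)[L(m)]$. Using (Q2) again, now with the grading of $U_m(v)$, we obtain
$$\phi([M(\epsilon)]_t)=\sum_mP_m(t)L_t(m)=\sum_v\dim_t(M/zM)_v\;Y^{w-Cv}.\tag{4}$$

**Step 3: the graded character is $E_t(\epsilon)$.** Put
$$h_k(v)=\sum_it^{\dim X(v,w^k)-i}\dim H_i(X(v,w^k)).$$
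For a single line $W_k$ there are no paths, so the affine variety is a point. Hence (Q2) gives $L_t(Y_{\epsilon_k})=\sum_vh_k(v)Y^{w^k-Cv}$.

Since $\pi$ is proper, $\pi^{-1}Z_\epsilon$ is the set of points that have a limit under $\tau$. By [BB] and (Q3), it is filtered by closed subsets whose successive differences are affine bundles over the products $\prod_kX(v^k,w^k)$. Such a bundle has rank $\sum_{k>l}D_{kl}$, and it has codimension $\sum_{k<l}D_{kl}$ in $X(v,w)$.

The action of $\rho$ on each base is trivial, and all homology is even. So the long exact sequences break into short ones, and the right side of (4) equals
$$\sum_{v^1,\dots,v^d}t^{\sum_{k<l}(D_{kl}-D_{lk})}\,h_1(v^1)\cdots h_d(v^d)\;Y^{u^1+\dots+u^d}.$$

By its definition, $E_t(\epsilon)$ is the same sum with $D_{kl}-D_{lk}$ replaced by $\frac12\bigl(\mathcal N(w^k,w^l)-\mathcal N(u^k,u^l)\bigr)$. These two numbers agree. Indeed, (2) gives $\mathcal N(Cv,u)=2\langle v,u\rangle-2\langle u,v\rangle$, so by (3),
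$$\begin{aligned}\mathcal N(w^k,w^l)-\mathcal N(u^k,u^l)&=\mathcal N(Cv^k,u^l)+\mathcal N(w^k,Cv^l)\\&=2\bigl(\langle v^k,u^l\rangle+\langle w^k,v^l\rangle\bigr)-2\bigl(\langle u^l,v^k\rangle+\langle v^l,w^k\rangle\bigr)\\&=2D_{kl}-2D_{lk}.\end{aligned}$$
This proves Theorem A. ∎

## 4. Proof of Theorem B

### 4.1. Standard facts

**(K1)** The Grothendieck ring of finite-dimensional graded modules is the quantum unipotent coordinate ring, with $t$ the grading shift. The self-dual simple modules $U_b$ correspond to the dual canonical basis elements $b$ [KL, R, VV2]. Duality inverts $t$ and satisfies $(xy)^\vee=t^{(\beta,\gamma)}y^\vee x^\vee$ for $x,y$ of weights $\beta,\gamma$.

For any reduced word, $M(\epsilon_s)$ has a simple head $U_{b_0}$ [KKOP], and its dual is $M(\epsilon_c)$ [LV]. Moreover, by [Ki, Theorem 4.29],
$$E^*(\epsilon_s)\in b_0+\sum_{b\ne b_0}t\mathbb Z[t]\,b.\tag{5}$$

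**(K2)** Fix a quiver of type $\mathfrak g$. Let $X_\beta$ be its representation space, with base change group $G_\beta$. Let $\mathcal L_\beta$ be the direct image of the constant perverse sheaves on the varieties of representations with a complete stable flag. Then
$$H_\beta\cong\operatorname{Ext}^\bullet_{G_\beta}(\mathcal L_\beta,\mathcal L_\beta),\qquad\mathcal L_\beta=\bigoplus_b\mathrm{IC}_b\otimes U_b.$$
The $x_a$ are Chern classes of the tautological lines, and the other generators are fundamental classes. Lusztig's induction functor realizes the maps $H_\beta\otimes H_\gamma\to H_{\beta+\gamma}$ [R, VV2]. Its right adjoint $\operatorname{Res}$ sends $\mathcal L_{\beta+\gamma}$ to a sum of shifted summands of $\mathcal L_\beta\boxtimes\mathcal L_\gamma$ [L1, Chapter 9].

**(K3)** Suppose the word is adapted to the quiver. The indecomposable representation $y_j$ of dimension $\beta_j$ has an open orbit and automorphism group $\mathbb C^\times$. We have $\operatorname{Ext}^1(y_j,y_k)=0$ for $j\ge k$, and direct sums of the $y_j$ are closed under extensions. These are standard consequences of reflection functors [DW, Chapter 4]. The IC sheaf corresponding to $E_j^*$ is the constant perverse sheaf on $X_{\beta_j}$ [L2, 9.4].

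### 4.2. The proof

**Step 1: reduction to the standard and costandard lattices.** This step holds for every reduced word.

Define the deformations over $\Bbbk[z]$ instead of $\mathbb O$, so that they are graded. Shift $\tilde M(\epsilon)$ by $c(\epsilon)$. Its reduction modulo $z$ then has class $E^*(\epsilon)$.

For $j>k$, the renormalized $R$-matrix is homogeneous, because it is a power of $z$ times the homogeneous intertwiner of [KKK, §1.3]. Modulo $z$, its image has the head of $M(j,k)$ as a quotient. By (5), this head occurs once, unshifted, in both $E^*(j,k)$ and $E^*(k,j)=E^*(j,k)^\vee$. So the $R$-matrix has degree zero, and $\Delta\subset M\subset\nabla$ are inclusions of graded modules.

Put $\beta=\sum_k\beta_{\epsilon_k}$. By (K2), $H_\beta$ contains the graded subalgebra $\prod_b\operatorname{End}(U_b)$. Thus every graded module decomposes functorially as $M=\bigoplus_bM_b\otimes U_b$, and
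$$E^*(\epsilon)=\sum_b\dim_t(M_b/zM_b)\,b.$$
By Lemma 1, it now suffices to show that each $\Delta_b\subset\nabla_b$ is a Lefschetz pair. Since $E^*(\epsilon_c)=E^*(\epsilon_s)^\vee$, we already know that
$$\dim_t\nabla_b/z\nabla_b=\dim_{t^{-1}}\Delta_b/z\Delta_b.\tag{6}$$

From now on the word is adapted and $\epsilon=\epsilon_s$. Let $y=\bigoplus_ky_{\epsilon_k}$, with orbit $O$ under $G=G_\beta$. Let $T=(\mathbb C^\times)^d$ scale the summands of $y$, and put $\rho(s)=(s^{\epsilon_1},\dots,s^{\epsilon_d})$.

**Step 2: $\Delta$ is a costalk.** We follow the adjunction argument of [FH, §7], which we need only for the standard order. Shifts are ignored in this step.

Let $X'$, $G'$, $\mathcal L'$ and $H'$ be the products over $k$ of the corresponding objects for $\beta_{\epsilon_k}$. Let $\jmath:O'\to X'$ be the inclusion of the open orbit. Its stabilizer is $T$.

By (K3), the stalk of $\mathcal L'$ on $O'$ is $\bigotimes_kL_{\epsilon_k}$. The $k$-th factor of $T$ acts trivially on flags, and with weight one on the tautological lines of the $k$-th summand. Hence
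$$\operatorname{Ext}^\bullet_{G'}(\jmath_!\Bbbk,\mathcal L')=\bigotimes_kL_{\epsilon_k}[z_k],$$
where $x_a$ acts on the $k$-th factor as $x_a+z_k$, and the action of the other generators is unchanged.

By adjunction, the bimodule that defines convolution is $\operatorname{Ext}^\bullet_{G'}(\mathcal L',\operatorname{Res}\mathcal L_\beta)$. The composition map
$$\operatorname{Ext}^\bullet_{G'}(\mathcal L',\mathcal K)\otimes_{H'}\operatorname{Ext}^\bullet_{G'}(\jmath_!\Bbbk,\mathcal L')\to\operatorname{Ext}^\bullet_{G'}(\jmath_!\Bbbk,\mathcal K)$$
is bijective for $\mathcal K=\mathcal L'$. By (K2), it is therefore bijective for $\mathcal K=\operatorname{Res}\mathcal L_\beta$.

Recall that $\operatorname{Res}=\kappa_*\iota^!$. Here $\iota:F\to X_\beta$ is the inclusion of the representations that preserve the flag $(\bigoplus_{l>k}y_{\epsilon_l})_k$, and $\kappa:F\to X'$ takes subquotients. Let $P\subset G$ be the stabilizer of this flag. We have shown that the convolution product of the $L_{\epsilon_k}[z_k]$ is
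$$H^\bullet_P(\kappa^{-1}O',\ \iota^!\mathcal L_\beta).$$

Since $\epsilon$ is decreasing, all the extensions in $\kappa^{-1}O'$ split. So $\kappa^{-1}O'$ is the single orbit $Py$, and the stabilizer of $y$ is the semidirect product of $T$ and a unipotent group. The displayed module is therefore $H^\bullet_T(i_y^!\mathcal L_\beta)$. Being a convolution product, it is free over $\Bbbk[z_1,\dots,z_d]$. Specializing $z_k=\epsilon_kz$ thus gives
$$\Delta\cong H^\bullet_\rho(i_y^!\mathcal L_\beta)\quad\text{up to shift.}\tag{7}$$

Also, $\mathrm{IC}(\overline O)$ occurs in $\mathcal L_\beta$. Indeed, the induction of the constant sheaf on $X'$ is a summand of $\mathcal L_\beta$, and its support is $GF=\overline O$.

**Step 3: hard Lefschetz on a slice.** Let $S=y+E$, where $E\cong\operatorname{Ext}^1(y,y)$ is a $T$-stable complement to the tangent space of $O$. By (K3), $\rho$ has positive weights on $E$. The map $G\times S\to X_\beta$ is smooth at $(1,y)$, and hence everywhere, by equivariance and contraction.

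Every point of $S$ is an iterated extension of the $y_j$. So only finitely many orbits meet $S$, and their stabilizers are connected. Consequently each $\mathrm{IC}_b|_S[-\dim O]$ is a sum of IC sheaves with constant coefficients. A skyscraper occurs only for $\mathrm{IC}_b=\mathrm{IC}(\overline O)$.

Put $\mathcal P=\mathcal L_\beta|_S[-\dim O]$, and consider the graded $H_\beta[z]$-modules
$$\Delta'=H^\bullet_{\rho,\{y\}}(S,\mathcal P),\qquad\nabla'=H^\bullet_\rho(S,\mathcal P).$$
By Lemma 2, each $\Delta'_b\subset\nabla'_b$ is a Lefschetz pair. By (7) and transversality, $\Delta\cong\Delta'$ up to shift. The lowest degree in $\bigoplus_b\Delta'_b$ is zero, because $\mathrm{IC}(\overline O)$ occurs. The same is true of $\bigoplus_b\Delta_b$, by (5). So the shift is zero, and we identify $\Delta=\Delta'$.

**Step 4: $\nabla=\nabla'$.** Both are graded lattices in $\Delta[z^{-1}]$. By (6) and Step 3, $\nabla_b$ and $\nabla'_b$ have the same graded rank. For $b=b_0$, both equal $\Delta_{b_0}$, by (5).

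Choose the least $n\ge0$ with $z^n\nabla'\subset\nabla$. If $n>0$, the image of $z^n\nabla'$ in $\nabla/z\nabla=M(\epsilon_c)$ is a nonzero submodule with no composition factor $U_{b_0}$. This is impossible, since $M(\epsilon_c)$ has socle $U_{b_0}$ by (K1).

Thus $\nabla'\subset\nabla$, and the equality of graded ranks forces $\nabla'=\nabla$. By Step 1, Theorem B follows. ∎

### 4.3. Arbitrary reduced words

**Proposition C.** *For any reduced word, if $\psi([M(\epsilon_s)]_t)=E^*(\epsilon_s)$, then $\psi([M(\epsilon)]_t)=E^*(\epsilon)$ for every rearrangement $\epsilon$ of $\epsilon_s$.*

*Proof.* By the graded Smith normal form, $\nabla_b$ has a homogeneous basis $(e_s)$ such that $(z^{n_s}e_s)$ is a basis of $\Delta_b$. Let these vectors have degrees $-a_s$ and $a'_s$, respectively, so that $a_s+a'_s=2n_s$.

By (1), the vector $z^{n_s}e_s$ contributes to layer $n_s$ of the standard module. The hypothesis and (6) therefore say that the multisets $\{n_s\}$, $\{a'_s\}$ and $\{a_s\}$ coincide. Hence
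$$\sum_s(a_s-a'_s)^2=\sum_s\bigl(2a_s^2+2a_s'^2-4n_s^2\bigr)=0.$$
So $\Delta_b\subset\nabla_b$ is a Lefschetz pair, and Step 1 of §4.2 applies. ∎
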